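# Bipartite Q-polynomial distance-regular graphs of diameter at least five, and a family of diameter three

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Vidali [V] used triple intersection numbers to exclude a two-parameter family of intersection arrays of diameter 3, and three individual arrays. One of these is the bipartite Q-polynomial array

$$\{55,54,50,35,10;\,1,5,20,45,55\}.\tag{1}$$

We extend the exclusion of (1) to a classification, and we strengthen the theorem on the two-parameter family. Notation follows [BCN].

**Bipartite graphs.** Caughman [C2] determined the intersection arrays of bipartite Q-polynomial distance-regular graphs of diameter $D\ge12$. Miklavič [M] extended this to $D\ge9$. Miklavič and Penjić [MP] treated $c_2\le2$, except for $D=5$. To my knowledge, the cases $5\le D\le8$ have remained open. We settle them.

**Theorem A.** *Let $\Gamma$ be a bipartite Q-polynomial distance-regular graph with diameter $D\ge5$ and valency $k\ge3$. Then one of the following holds.*

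1. *$\Gamma$ is the $D$-cube or the folded $2D$-cube.*
2. *$c_i=(q^i-1)/(q-1)$ for $1\le i\le D$, where $q\ge2$ is an integer.*
3. *$D=5$ and the array is $\{k,k-1,k-\mu,\mu,1;1,\mu,k-\mu,k-1,k\}$, where $k=\gamma(\gamma^2+3\gamma+1)$ and $\mu=\gamma(\gamma+1)$ for an integer $\gamma\ge2$.*

The bound $D\ge5$ is sharp. Besides the Hadamard graphs, the graph with array $\{15,14,10,3;1,5,12,15\}$ on the 15-cocliques of the Hoffman–Singleton graph is Q-polynomial.

**Diameter three.** Vidali's family lies among the arrays

$$\{ab,(a+1)(b-1),c;\,1,c,a(b-1)\},\tag{2}$$

which belong to Shilla graphs with $b_2=c_2$. Put $r=b/2$ and $t=a/(b+1)$. Such a graph is Q-polynomial for the natural ordering exactly when $c=r(r+t)$ [V, §3]. The following is known in that case.

- Vidali's theorem excludes odd $b$.
- Jurišić and Vidali [JV] excluded $t=r\ge2$.
- Makhnev and Belousov [MB] found the feasible infinite family $t=2r^2-1$.
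- The arrays with $r=2$ were excluded in [MN, MBG].

**Theorem B.** *Suppose a distance-regular graph has array (2), with $b\ge3$ an integer and $c=r(r+t)$. Then $r$ and $t$ are integers, and there is an integer $j$ such that*

$$t=(r+1)j-r,\qquad 1\le j\le2r-2,\qquad j(j+1)\mid4r(2r-1)t.$$

This contains the two infinite nonexistence results above. It also excludes every array with $t\not\equiv1\pmod{r+1}$ or $t>2r^2-r-2$. In particular it excludes the Makhnev–Belousov family for all $r\ge2$. Theorem B is not a full classification: for example, $(r,t)=(5,25)$ survives.

Sections 2–5 prove Theorem A, and Section 6 proves Theorem B.

## 2. Tools for Theorem A

Assume that $\Gamma$ is not a cube or a folded cube, and write $\mu=c_2$. We use four published facts.

**(F1)** [C1, C2]. For each Q-polynomial ordering there are real numbers $q,\sigma$ with $|q|>1$ for which the following holds. (Our $\sigma$ is Caughman's $s^*q$.) Put $Z_n=1-\sigma q^n$ and $h=Z_2/((q-1)Z_{D+1})$. Then $Z_n\neq0$ for $1\le n\le2D-1$, the eigenvalues are $\theta_i=h(q^{D-i}-q^i)$, and

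$$c_i=h(q^i-1)\frac{Z_{D+i}}{Z_{2i}},\qquad b_i=h(q^D-q^i)\frac{Z_i}{Z_{2i}}\qquad(1\le i\le D-1).$$

The dual eigenvalue $\theta_i^*$ is a nonconstant affine function of $\phi_i=q^{-i}+\sigma q^i$.

**(F2)** Terwilliger's balanced set condition [T]. Let $\hat x$ be column $x$ of $E_1$. If $\partial(x,y)=i\ge1$, then

$$\sum_{w\in\Gamma(x)\cap\Gamma_{i-1}(y)}\hat w-\sum_{w\in\Gamma_{i-1}(x)\cap\Gamma(y)}\hat w=c_i\frac{\theta_1^*-\theta_{i-1}^*}{\theta_0^*-\theta_i^*}(\hat x-\hat y).$$

**(F3)** [Cu, Theorem 42; N, Theorem 1.2]. If $\Gamma$ is an antipodal 2-cover, then it is 2-homogeneous and case 3 of Theorem A holds.

**(F4)** [BCN, Theorem 5.4.1]. If $\mu>1$, then $c_3\ge3\mu/2$.

By (F3) we may assume that $\Gamma$ is not an antipodal 2-cover. In Sections 2–5 put

$$\beta=q+q^{-1},\qquad t=-\sigma|q|^D.$$

If $t=0$, then case 2 holds with $q=\mu-1$. **We assume $t\ne0$ and derive a contradiction.**

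Given vertices $x,y,z$, let $n_x$ be the number of neighbours of $x$ that are closer than $x$ to both $y$ and $z$. Define $n_y$ likewise.

**Lemma 1.** *Suppose $i=\partial(x,y)$, $j=\partial(x,z)$ and $l=\partial(y,z)$ are positive. Then*

$$q^{-j}Z_{2j}\,n_x-q^{-l}Z_{2l}\,n_y=\frac{c_i}{q^i-1}(q^{-l}-q^{-j})Z_{i+j+l}.$$

*Proof.* We have $\phi_j-\phi_l=(q^{-j}-q^{-l})Z_{j+l}$. Coordinate $z$ of (F2) gives

$$n_x(\phi_{j-1}-\phi_{j+1})-n_y(\phi_{l-1}-\phi_{l+1})=c_i\Big(\phi_{l+1}-\phi_{j+1}-\frac{q^{i-1}-q}{q^i-1}(\phi_l-\phi_j)\Big).$$

Substitute and divide by $q-q^{-1}$. ∎

For three vertices pairwise at distance 2, let $\alpha$ be their number of common neighbours. Fixing two of them and summing over the third, path counting gives

$$\mu\sum1=\mu(k-2)+b_2(c_3-1),\quad \sum\alpha=\mu(k-2),\quad\sum\alpha(\alpha-1)=\mu(\mu-1)(\mu-2).\tag{3}$$

## 3. The range of the parameters

**Lemma 2.** *The eigenvalues are integers, $\beta$ is rational, and one of the following holds:*

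- (a) *$q>1$ and $-q^{1-D}<t<0$;*
- (b) *$D\ge6$, $q>1$ and $0<t\le q^{-2}$;*
- (c) *$D=5$ and $0<t<1/|q|$.*

*Proof.* Positivity of $b_i/k$ and $c_i/k$ gives

$$Z_iZ_{2i}>0,\qquad q^{D-i}Z_{D+i}Z_{2i}>0\qquad(1\le i\le D-1).\tag{4}$$

The numbers $Z_2,Z_4,\dots,Z_{2D-2}$ have the same sign. This is clear if $\sigma<0$. If $\sigma>0$ they decrease, and $Z_{2i-2}>0>Z_{2i}$ would give $Z_i>0$, contrary to (4).

Consider a triple with $\partial(y,z)=D$, $\partial(x,z)=D-1$ and $\partial(x,y)=i$, where $i\le D-1$ is odd. Then $n_y=c_i$. By Lemma 1, the number of neighbours of $x$ in $\Gamma_D(z)\cap\Gamma_{i-1}(y)$ is

$$c_i'=c_i-n_x=q^{i-1}\frac{Z_2Z_{D+i}Z_{2D-1-i}}{Z_{D+1}Z_{2i}Z_{2D-2}}.\tag{5}$$

The number of neighbours of $x$ in $\Gamma_D(z)\cap\Gamma_{i+1}(y)$ is therefore

$$N_i=b_{D-1}-c_i'=\frac{q^{i-1}(q^{D-i}-1)Z_2}{Z_{D+1}Z_{2i}Z_{2D-2}}\,(1-t^2q^{i-1}).$$

The fraction is positive by (4). Such a triple exists for $i=1$. If one exists for $i$, with $N_i>0$ and $i+2\le D-1$, then two further steps away from $y$ give one for $i+2$.

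From $N_1\ge0$ we get $|t|\le1$, so $Z_2>0$. Now (4) with $i=D-1,1,2$ gives:

- if $q>1$, then $t>-q^{1-D}$;
- if $q<-1$, then $t>1/|q|$ for even $D$, and $t>q^{-2}$ for odd $D$.

If $t=1$, then $Z_D\neq0$ forces $\sigma=-q^{-D}$. Then $b_i=c_{D-i}$ and $\Gamma$ is an antipodal 2-cover, which we excluded. Hence $N_1>0$, and $N_3\ge0$ gives $|t|\le1/|q|$. In particular $q>1$ when $D$ is even.

Next we prove rationality. A field automorphism $\psi$ of $\mathbb C$ carries our Q-polynomial ordering to a Q-polynomial ordering, to which the above also applies. For even $D$ both orderings are decreasing, so they coincide. For $D=2d+1$, we have $|\theta_0|>\dots>|\theta_d|$, and $\theta_i$ has the sign of $q^i$ for $i\le d$. Thus $\psi(\theta_i)=\varepsilon^i\theta_i$ for a fixed sign $\varepsilon$. The identities

$$\beta=(\theta_0+\theta_2)/\theta_1,\qquad\beta+1=\theta_{d-1}/\theta_d$$

force $\varepsilon=1$. So the eigenvalues are integers and $\beta$ is rational.

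Suppose $t=1/|q|$, that is, $\sigma=-q^{-D-1}$. Then

$$R:=\mu-b_{D-1}=\frac{q^{D-1}+1}{q^{D-2}+q}$$

is an integer. Hence $q$ is an algebraic unit and $\beta\in\mathbb Z$. But $\beta-R=(q^{D-3}+q^2)/(q^{D-2}+q)$ has absolute value in $(0,1)$, a contradiction.

Thus $N_3>0$. If $D\ge6$, then $N_5\ge0$ gives $|t|\le q^{-2}$, and so $q>1$. ∎

## 4. Cases (a) and (b)

As in [C2], we look for a nonzero integer of absolute value less than 1. Ours comes from a triple intersection number. Put

$$u=\frac{qZ_4}{Z_6},\qquad v=\frac{Z_8}{qZ_6},\qquad\omega=uv,\qquad\xi=\mu-\beta,\qquad W=(\omega-1)\xi.$$

Substitution in (F1) gives

$$u+v=\beta,\qquad\omega-1=\frac{-\sigma q^4(q^2-1)^2}{Z_6^2},\qquad c_3=(\beta+1)(1+u\xi).\tag{6}$$

In particular, $\xi>-1$ whenever $q>1$ and $u>1$.

Call $(x,y,z)$ a *332-triple* if $\partial(x,y)=\partial(x,z)=3$ and $\partial(y,z)=2$. For such a triple Lemma 1 reads $n_x=un_y+c_3v/(\beta+1)$. By (6), this is

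$$n_x=\mu+u(n_y-1)+W.\tag{7}$$

**Lemma 3.** *If $(\mu-1)c_3<k$, then some 332-triple has $n_y=1$, and $W$ is a nonzero integer.*

*Proof.* Fix $x,y$ at distance 3, and let $Y=\Gamma(y)\cap\Gamma_2(x)$. Then $n_y=|\Gamma(z)\cap Y|$. Count the neighbours of vertices of $Y$, and the common neighbours of pairs in $Y$. Each of the $c_3$ vertices of $\Gamma(x)\cap\Gamma_2(y)$ has $\mu$ neighbours in $Y$. Summing over $z$, we get

$$\sum n_y=c_3(k-\mu-1),\qquad\sum n_y(n_y-1)=c_3(\mu-1)(c_3-\mu-1).$$

The second sum is smaller than the first, so $n_y=1$ occurs. By (7), $W\in\mathbb Z$.

We have $\omega\neq1$ by (6). If $\xi=0$, then $\mu=\beta>2$ and $c_3=\mu+1$, contrary to (F4). ∎

### Case (a)

Here $0<\sigma<q^{-9}$, $0<\omega<1$ and $u>1$. The ratio $Z_{n+1}/Z_n$ decreases for $n\le 2D-2$, so

$$\mu=(q+1)\frac{Z_2Z_{D+2}}{Z_4Z_{D+1}}<(q+1)\frac{Z_2}{Z_3}<(q+1)\frac{1-q^{-7}}{1-q^{-6}}=q+1+\frac1{q(q^4+q^2+1)}.$$

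Thus $|\xi|<1$ and $|W|<1$.

Also $c_3/k<q^{-2}$. If $\mu\ge3$, the bound on $\mu$ gives $q>5/3$ and $\mu-1<q+1/3<q^2$. Hence $(\mu-1)c_3<k$, which is trivial if $\mu\le2$. This contradicts Lemma 3.

### Case (b)

From $0<t\le q^{-2}$ and $D\ge6$ we get

$$\mu<(q+1)\frac{1+tq^2}{1+tq}\le2q,\qquad \frac{c_3}k\le\frac{1+tq^3}{(q^3+1)(1+t)}\le\frac{q^2}{G},$$

where $G=(q^2-q+1)(q^2+1)$. Since $G-(2q-1)q^2=q(q-1)^3+1>0$, Lemma 3 applies.

Put $s=-\sigma q^6$, so that $0<s\le q^{4-D}$. Then

$$u=q\,\frac{1+sq^{-2}}{1+s}\ge\beta-\frac2\beta>1,\qquad0<\omega-1=\frac{(q-q^{-1})^2s}{(1+s)^2}\le1-\frac4{\beta^2}.$$

Moreover $-1<\xi<q-q^{-1}$. If $D\ge7$, then $\omega-1<1/q$ and $|W|<1$, a contradiction.

So $D=6$, $W\ge1$ and $\xi>1$. If $\mu\le4$, then

$$W\le(4-\beta)(\beta-2)\frac{\beta+2}{\beta^2}<1.$$

Hence $\mu\ge5$, $q>5/2$ and $\beta>2.9$. Since $G-2q^3=(q-1)(q^3-2q^2-1)>0$, we obtain

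$$\mu c_3<k.\tag{8}$$

Let $K=\beta^2-\beta-1-2/\beta$. Then $1<\xi<\beta-2/\beta<K-1$. By (6) and the lower bound on $u$,

$$c_3-1-\mu(\mu-1)\ge\xi(K-\xi)-\beta(\beta-2)\ge\beta-2-2/\beta>0.$$

The left side is an integer. Hence (3) and (8) give

$$\mu\sum(\alpha-1)=\mu(\mu-1)(k-2)-b_2(c_3-1)\le\mu(\mu-1)(\mu-2)-b_2<0.$$

So there are $x',y,z$, pairwise at distance 2, with no common neighbour.

Exactly $k-2\mu$ neighbours $x$ of $x'$ form a 332-triple $(x,y,z)$. Each common neighbour of $y$ and $z$ is at distance 2 from exactly $c_3-2\mu$ of them. By (8), $\mu(c_3-2\mu)<k-2\mu$. So one of these triples has $n_y=0$.

Both $n_y=0$ and $n_y=1$ occur, so $u\in\mathbb Z$ by (7). The equation

$$uW=(\omega-1)(u\mu-u^2-\omega)$$

shows that the rational number $\omega$ is an algebraic integer. This contradicts $1<\omega<2$.

## 5. Case (c): diameter five

Here $\omega>1$, both $u$ and $v$ have the sign of $q$, and $|v|<|u|$. Write $\theta=\theta_2$. From (F1) and (5),

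$$\theta=u\beta-1,\qquad\theta_1=(\beta+1)\theta,\qquad k=(\beta^2+\beta-1)\theta=\theta^2+\mu(\theta+1),$$

$$\mu=\frac{\theta(1+v)}u,\quad b_2=\frac{(\beta+1)\theta^2}u,\quad c_3=(\beta+1)\theta v,\quad b_4=\frac{\theta u}v,\quad c_3'=\theta.$$

Thus $u$ and $v$ are rational, and $1<u^2<\theta<2u^2-1$. Since $k$ is an integer, the square of the denominator of $\beta$ divides $\theta$. If $q<0$, then $\mu>0$ gives $u<v<-1$.

**Step 1. If $q>0$, then $\omega\ge1+v$.**

Suppose instead that $u<1+1/v$. Then $\xi=\omega+v^2-(1+v)/u<1+v^2$.

If $v\le2/3$, then $|W|<v(1+v^2)<1$. Since $\beta>2$, we also have

$$\frac{(\mu-1)c_3}k<\frac23\cdot\frac{(\beta+4/9)(\beta+1)}{\beta^2+\beta-1}<1.$$

This contradicts Lemma 3.

If $v>2/3$, then $v<u<1+1/v$ gives $u<5/2$, $\beta<3.3$ and $\theta\le7$. So either $(\beta,\theta)=(5/2,4)$ or $\beta=3$. The first gives $v=1/2$, a contradiction. In the second, $b_2=12\theta^2/(\theta+1)$, so $3u=\theta+1$ divides 12. As $3/2<u<5/2$, we get $u=2$ and $v=1$. Then $\omega=1+v$, again a contradiction.

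**Step 2. The value $\alpha=0$ occurs.**

Since $b_4\ge2$, we can choose a vertex $o$ and vertices $x,y\in\Gamma_5(o)$ at distance 2. Let $\Omega=\Gamma_5(o)\cap\Gamma_2(x)\cap\Gamma_2(y)$. Counting paths of length 2 from $x$ to $\Omega$, and using $c_3'=\theta$, gives

$$\mu|\Omega|=\mu(b_4-2)+b_2(\theta-1),\qquad\sum_{z\in\Omega}\alpha(x,y,z)=\mu(b_4-2).$$

It therefore suffices to show that the following number is positive, where $\eta=u-1-1/v$:

$$b_2(\theta-1)-\mu(\mu-1)(b_4-2)=\frac\theta u\Big[\theta^2\eta+\theta\Big(\frac uv-v-1\Big)+2(1+v)(\mu-1)\Big].$$

If $q<0$, then $\theta\eta<-2|u|$ and $u/v-v-1<2|u|$, and the last term is nonpositive. So the bracket is negative, as required.

If $q>0$, then $\eta\ge0$ by Step 1. Also $\mu>u>1$, so $2(\mu-1)\ge\mu$. The bracket is thus at least

$$\theta\Big(\theta\eta+\frac uv+\frac{(1+v)^2}u-(1+v)\Big).$$

For $v<4$ this is positive by the AM–GM inequality. For $v\ge4$ it is positive because $\theta\eta>2v^2$.

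**Step 3. The value $\alpha=1$ occurs.**

By (3), it suffices to prove $(\mu-1)(\mu-2)<k-2$. This is equivalent to

$$\mu(\mu-\theta-4)<\theta^2-4.$$

We have $\mu<\theta(1+1/|u|)$. If $2\le\theta\le4$, the left side is negative. If $\theta\ge5$, then $u^2>3$, so $\mu(\mu-\theta)<\theta^2$. The inequality follows in both cases.

**Step 4. The following numbers are integers:**

$$S_3=\frac{u^3(\beta+2)}{v+1},\qquad S_4=\frac{u^3(u+1)}{v^3(v+1)}.$$

(For the array (1), $S_4$ is the coefficient 12 in Vidali's relation $[5\,5\,5]=20-12\alpha$.)

Let $x,y,z$ be pairwise at distance 2. Let $f_i$ count the vertices at distance $i-1$ from a chosen one of them and $i+1$ from the other two. Define $g_i$ with these distances interchanged. For any two different choices, $f_i+g_i=p^2_{i-1,i+1}$. So neither number depends on the choice. Note that $f_1=1$ and $f_2=k-2\mu+\alpha$.

By the Q-polynomial property, the function $w\mapsto(\phi_{\partial(y,w)}-\phi_{\partial(z,w)})^2$ lies in the sum of the eigenspaces $0,1,2$. Let $P$ be a polynomial of degree at most 2. Since $\theta_{5-i}=-\theta_i$, the function $w\mapsto(-1)^{\partial(x,w)}P(\phi_{\partial(x,w)})$ lies in the sum of the eigenspaces $3,4,5$. Put $d_i=\phi_{i-1}-\phi_{i+1}$. Orthogonality gives

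$$\sum_{i=1}^4(-1)^id_i^2\big(g_iP(\phi_{i-1})+f_iP(\phi_{i+1})\big)=0.$$

Subtract this identity for a triple with $\alpha=0$ from the identity for a triple with $\alpha=1$. Let $S_i\in\mathbb Z$ be the difference of the two values of $f_i$, so $S_1=0$ and $S_2=1$. Taking $P(X)=X$ and $P(X)=X^2$, and using $\phi_{i-1}+\phi_{i+1}=\beta\phi_i$, we get

$$\sum_{i=2}^4(-1)^iS_id_i^3=\sum_{i=2}^4(-1)^iS_id_i^3\phi_i=0.$$

Now $d_2:d_3:d_4=u:1:v$ and $(\phi_2-\phi_3):(\phi_3-\phi_4)=(u+1):(v+1)$. Solving gives the stated values.

**Step 5. Arithmetic.**

Suppose $\nu(u)<0$ for the $p$-adic valuation $\nu$. Since $u\beta\in\mathbb Z$, we have $\nu(\beta)\ge-\nu(u)>0$ and $\nu(v)=\nu(u)$. Integrality of $S_3$ gives $\nu(\beta+2)\ge-2\nu(u)$. Hence $p=2$ and $\nu(u)=-1$.

So the denominator $e$ of $u$ is 1 or 2. Write $ev=\delta/m$ in lowest terms, with $m>0$. As $e^2uv=e^2(\theta+1-u^2)$ is an integer, $eu=mC$ for an integer $C$. If $e=2$, then $m,C,\delta$ are odd. We have

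$$e^2\theta=m^2C^2+C\delta-e^2,\qquad\mu=\frac{\theta(\delta+em)}{m^2C},\qquad S_4=\frac{m^7C^3(mC+e)}{\delta^3(\delta+em)}.$$

The denominator of $\beta$ is divisible by $m$, so $m^2\mid\theta$. The first equation gives $\gcd(C,\theta)=1$. The second then gives $C\mid\delta+em$, whence $\gcd(C,\delta)=1$. Using also $\omega>1$, we conclude that

$$C\delta-e^2=\varepsilon m^2\ \text{ for an integer }\varepsilon\ge1,\qquad C\mid\delta+em,\qquad\delta^3\mid mC+e.\tag{9}$$

If $q<0$, then $\delta<-em$ and $|C|<|\delta|$. So $0<|mC+e|<\delta^2$, contradicting (9).

Hence $C,\delta>0$, and (9) gives

$$\varepsilon m^2<\delta(\delta+em),\qquad\delta^3\le m(\delta+em)+e.$$

If $e=2$, then $4\theta=m^2(C^2+\varepsilon)$ gives $\varepsilon\equiv3\pmod4$. So $m<\delta$ and $\delta^3<3\delta^2$. This is impossible for odd $\delta>1$.

If $e=1$, then $m<1.62\,\delta$, and so $\delta\le4$. We check each value.

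- For $\delta=4$, $m$ is odd, so $m\le5$ and $mC+1\le46<64$.
- For $\delta=3$, we would need $mC=26$ with $m\le4$ and $C\le7$.
- For $\delta=2$, (9) forces $(m,C)=(3,5)$.
- For $\delta=1$, (9) forces $(m,C)=(1,2)$.

The last solution is the array (1), which is excluded by [V, Theorem 7].

The solution with $\delta=2$ has $u=15$ and $v=2/3$. Its array is

$$\{60866,60865,60840,58266,5265;\ 1,26,2600,55601,60866\}.$$

In $k_4=b_0b_1b_2b_3/(c_2c_3c_4)$, numerator and denominator are both exactly divisible by $13^4$. So $13\nmid k_4$. The halved graph has $1+k_2+k_4$ vertices and nontrivial eigenvalues $(\theta_1^2-k)/\mu=582659$ and $(\theta^2-k)/\mu=-235$. If $M$ is the multiplicity of the first, the trace gives

$$582894\,M=234\,k_2+235\,k_4.$$

This is impossible modulo 13. Theorem A is proved. ∎

## 6. Proof of Theorem B

We now use the notation of (2), so $b=2r$ and $a=(b+1)t$. At first $r>1$ and $t>0$ are only known to be rational. Put $j=(t+r)/(r+1)$ and $\Lambda=(b+1)(2t+1)$.

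From the array, the eigenvalues are $ab$, $a$, $t-r$ and $-r(b+1)$, and $p^3_{33}=b-1$, $p^3_{23}=a(b-1)$. The number of vertices is $n=\Lambda(1+2(b-1)t/j)$. The cosine sequences give

$$\Lambda E_1=bI+A_1-A_3,\qquad E_3\ \propto\ (r+1)A_1+rA_3-(a-r)I-\frac{t+r}{2t+1}J.$$

Identify the vertices with vectors having Gram matrix $\Lambda E_1$. Vertices at distance $0,1,2,3$ then have inner product $b,1,0,-1$. They span a space $V$ of dimension

$$d=nb/\Lambda=b+2b(b-1)t/j,$$

and they satisfy $\sum_w w=0$ and $\sum_w ww^{\mathsf T}=\Lambda I$.

For $u\in V$ define

$$T_u=\frac1{b+1}\sum_w\langle u,w\rangle ww^{\mathsf T}.$$

The product $uv=T_uv$ is the Norton product, rescaled. The form $\langle uv,w\rangle$ is symmetric in all three arguments, and $\operatorname{tr}T_u=0$.

For a vertex $x$, let $U_x$ and $W_x$ be the sums of $ww^{\mathsf T}$ over $\Gamma(x)$ and $\Gamma_3(x)$ respectively. The Krein condition $q_{11}^3=0$ gives $\sum_w(E_3)_{xw}ww^{\mathsf T}=0$, that is,

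$$(r+1)U_x+rW_x=(a-r)xx^{\mathsf T}+(b+1)(t+r)I.$$

Together with $(b+1)T_x=bxx^{\mathsf T}+U_x-W_x$, this yields

$$rT_x=U_x-(t+r)I-(t-r)xx^{\mathsf T},\tag{10}$$

$$(r+1)T_x=(t+r)(I+xx^{\mathsf T})-W_x.\tag{11}$$

Since $U_xx=ax$, we have $xx=(b-1)x$.

### 6.1 Lines and the spectrum of $T_x$

The next two paragraphs recast arguments of [JV, V]. For distinct $z,z'\in\Gamma_3(x)$ put

$$f=\langle z,z'\rangle,\qquad\tau=\langle xz,z'\rangle,\qquad e=|\Gamma(x)\cap\Gamma_3(z)\cap\Gamma_3(z')|.$$

By (10),

$$r\tau=e-(t+r)f-(t-r).\tag{12}$$

Suppose $f=-1$. Then $r\tau=e+2r$, so $e$ is symmetric in $x,z,z'$. Let $g\le b-2$ count the vertices at distance 3 from all three. By (11), $(r+1)\tau=2b+2e-g$. Hence $rg=(r-1)e+r(b-2)$, which forces $e=0$, $g=b-2$ and $\tau=2$. So any two vertices at distance 3 lie in a unique set of $b+1$ vertices pairwise at distance 3. Call this set a *line*. The sum of its vectors has norm zero, so it vanishes.

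Suppose $f\in\{0,1\}$. Using the line through $x$ and $z$, we find $\langle W_zx,z'\rangle=-(b+1)+f-e$. Apply (11) at $z$ and subtract (12). This gives $\tau=1-f$, and so $e=t(1+f)$. The case $f=0$ occurs, so $t\in\mathbb Z$. Then $c=r(r+t)$ gives $r\in\mathbb Z$.

Let $S$ be the span of $\Gamma_3(x)$. It contains $x$, and it contains $xz$ by (11). We have shown that $\langle xz,z'\rangle=1-\langle z,z'\rangle$ for $z'\in\Gamma_3(x)\setminus\{z\}$. This also holds for $z'=z$, because $zz=(b-1)z$. Therefore

$$xz=-x-z\qquad\text{whenever }\partial(x,z)=3.\tag{13}$$

So $T_x$ acts as $b-1$ on $x$, and as $-1$ on $S\cap x^\perp$, which is spanned by the vectors $bz+x$. By (11) it acts as $j$ on $S^\perp$. Taking the trace gives

$$\dim S^\perp=\frac{d-b}{j+1}=\frac{2b(b-1)t}{j(j+1)}>0.$$

By (10), $U_x$ has the eigenvalue $(b+1)j$ on $S^\perp$. The nonzero eigenvalues of $U_x$ are eigenvalues of an integer Gram matrix, so $(b+1)j\in\mathbb Z$. As $\gcd(b+1,r+1)=1$, we get $j\in\mathbb Z$, and the divisibility in Theorem B follows.

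The operators $I+T_z$ are positive semidefinite, and they sum to $(b+1)I$ over a line. Hence $j\le b$. It remains to exclude $j=b$ and $j=b-1$, where now $b\ge4$ is even.

If $j=b$, then $d=b^3$ and $n=b^2(b+1)(b^2+b+1)$. Let $m_3$ be the multiplicity of the least eigenvalue. From $\operatorname{tr}A_1=0$,

$$(2b+1)m_3=(b+b^3)(b+1)^2+b(n-1-b^3).$$

Modulo $2b+1$, 64 times the right side is 15. Thus $2b+1\mid15$, which is impossible.

### 6.2 The case $j=b-1$

Put $N=b^2-1=2t+1$. Then $d=bN$ and $n=\Lambda N$. The operator $P_x=(I+T_x)/b$ is an orthogonal projection of rank $N$. Let $B_x$ be its image. We show that $B_x$ is a subalgebra whose multiplication operators commute, and then contradict integrality.

**$B_x$ is a subalgebra.** Take orthonormal bases of the spaces $B_z$, for $z$ on a line, and let $G$ be the Gram matrix of their union. Since $\sum P_z=\frac{b+1}bI$, the matrix $(b+1)I-bG$ is positive semidefinite of rank $N$. Its diagonal blocks are $I_N$, so all its blocks are orthogonal matrices. Hence $P_xP_zP_x=b^{-2}P_x$ for $z\in\Gamma_3(x)$.

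For $u,v\in B_x$ this gives $\langle uv,bz+x\rangle=0$, so $uv\in B_x$. The algebra $B_x$ has identity $\mathbf1=x/(b-1)$. For $u\in B_x$, the operator $T_u$ commutes with $P_x$. Let $L_u$ be its restriction to $B_x$.

**Traces.** Every vertex $w$ satisfies $T_w^2=(b-2)T_w+(b-1)I$. Therefore

$$\operatorname{tr}T_uT_v=\frac1\Lambda\sum_w\langle T_w^2u,v\rangle=(b-1)N\langle u,v\rangle,$$

$$\operatorname{tr}T_xT_uT_v=\frac1{b+1}\sum_w\langle x,w\rangle\langle T_w^2u,v\rangle=(b-2)N\langle xu,v\rangle.$$

So for $u,v\in B_x$,

$$\operatorname{tr}L_uL_v=\kappa\langle u,v\rangle,\qquad\kappa=(b-1)^2N/b.\tag{14}$$

**Idempotents.** For a vertex $y$ put

$$e_y=\frac{xy+x+y}N=\frac{bP_xy+x}N.$$

By symmetry in $x$ and $y$, this lies in $B_x\cap B_y$. Applying $P_x$ to $ye_y=(b-1)e_y$ gives $(P_xy)e_y=(b-1)e_y$. Hence $e_y^2=e_y$. Write $Q_y=L_{e_y}$. For $y,y'\in\Gamma_2(x)$, (14) gives

$$\operatorname{tr}Q_y=\operatorname{tr}Q_y^2=b-1,\qquad\operatorname{tr}Q_yQ_{y'}=\frac{b-1}{b+1}\big(1+\langle y,y'\rangle+\langle xy,y'\rangle\big).\tag{15}$$

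**Every $Q_y$ is a projection.** First let $y\in\Gamma_2(x)$. On $B_x^\perp$, the operator $T_{e_y}$ has trace $1-b$, and its square has trace 1. On $B_x$ we have

$$P_xP_y=(I+NQ_y)/b^2,$$

so the eigenvalues of $Q_y$ lie in $[-1/N,1]$.

The map $(I-P_x)P_y$ commutes with $T_{e_y}$. It is injective on each eigenspace of $Q_y$ with eigenvalue in $(-1/N,1)$. So these eigenvalues reappear, with multiplicity, on $B_x^\perp$. Their sum is at least $-1$.

The remaining eigenvalues on $B_x^\perp$ number at most $(b-1)N$ and have sum at most $2-b$. Their squares therefore sum to at least

$$\frac{(b-2)^2}{(b-1)N}>\frac1N.$$

The eigenvalues of $Q_y$ equal to $-1/N$ have squares summing to at most $1/N$. Altogether, the eigenvalues $\lambda$ of $Q_y$ satisfy $\sum_{\lambda\neq1}\lambda^2<1$. This sum is an integer by (15), so it is zero. Thus $Q_y$ is a projection of rank $b-1$.

Next let $y\in\Gamma(x)$, and take a line through $y$. Its vectors sum to zero and it does not contain $x$. So it has exactly one vertex in $\Gamma_3(x)$ and $b-1$ vertices in $\Gamma_2(x)$. By (13), $Q_z=0$ for $z\in\Gamma_3(x)$. By (13) and (15), the $b-1$ vertices in $\Gamma_2(x)$ give mutually orthogonal projections. The operators $Q_w$ sum to $I$ over the line, so $Q_y$ is a projection. Finally, $Q_x=I$.

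**The operators $L_u$ commute.** The cubic form

$$\psi(u)=\operatorname{tr}L_u^3-\kappa\langle u^2,u\rangle$$

vanishes on every $e_w$. By (14), it is unchanged when a multiple of $\mathbf1$ is added to $u$. So $\psi(P_xw)=0$ for every vertex $w$.

Choose an orthonormal basis of $B_x$, with multiplication operators $L_i$ and structure constants $\tau_{ikl}$. By (14), $\sum L_i^2=\kappa I$. Hence

$$0=\frac1{b+1}\sum_w\psi(P_xw)=\sum_{i,k,l}\tau_{ikl}\operatorname{tr}L_iL_kL_l-\kappa\sum_{i,k,l}\tau_{ikl}^2=\sum_{i,k}\operatorname{tr}\big(L_iL_kL_iL_k-L_i^2L_k^2\big).$$

The last expression equals $-\frac12\sum_{i,k}\|L_iL_k-L_kL_i\|^2$, so all the commutators vanish.

**The contradiction.** For $y,y'\in\Gamma_2(x)$, the number $\operatorname{tr}Q_yQ_{y'}$ is now an integer between 0 and $b-1$. Subtracting (10) from (11) shows that $\langle xy,y'\rangle\in\mathbb Z$. Since $\gcd(b-1,b+1)=1$, (15) forces this trace to be $0$ or $b-1$.

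So any two of these projections are equal or orthogonal. There are thus at most $N/(b-1)=b+1$ distinct vectors $e_y$ with $y\in\Gamma_2(x)$. By the line argument above, these vectors and $\mathbf1$ span every $e_w$, and hence span $B_x$. Therefore $b^2-1\le b+2$, contradicting $b\ge4$. Theorem B is proved. ∎
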